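\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Completeness of the multi-dark soliton solutions\\ for the multi-component coupled Maccari system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all smooth solutions of the multi-component coupled Maccari system that consist, up to an exponentially small error, of finitely many dark solitons or dark soliton bound states before and after the interaction. The plane wave background is assumed nondegenerate. The number of components and the signs of the nonlinearity coefficients are arbitrary, and we assume no ansatz, no smallness and no relation between the incoming and outgoing solitons. These solutions are exactly the Gram determinant solutions with a positive definite Hermitian matrix. Hence every such collision of dark solitons is elastic. We also find all position shifts that a collision can produce. The $N$-dark soliton solutions of Xu and Chen are the equality cases of the resulting inequalities.
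\end{abstract}

\section{Introduction}

Systems that couple several short waves to a long wave arise in optics, fluids and plasmas, and the integrable ones have large families of exact solutions. Their dark solitons are usually obtained by Darboux transformations \cite{MS} or by reducing tau functions of the KP hierarchy \cite{OWY,CCFM}. Such methods produce solutions, but they do not tell whether other multi-dark soliton solutions exist.

We study this question for the coupled Maccari system \cite{Mac} with $M$ complex short waves and one real long wave,
\begin{align}
&i\phi^{(l)}_t+\phi^{(l)}_{xx}+v\phi^{(l)}=0,\qquad l=1,\dots,M,\label{sw}\\
&v_y=\sum_{l=1}^M\sigma_l\big(|\phi^{(l)}|^2\big)_x,\qquad \sigma_l=\pm1.\label{lw}
\end{align}
The background is $v=0$, $\phi^{(l)}=k_le^{i\theta_l}$, where $\theta_l=\alpha_lx-\alpha_l^2t+\beta_l(y)$ and $k_l,\alpha_l,\beta_l$ are real. Multiplying $\phi^{(l)}$ by $e^{-i\beta_l(y)}$ preserves the system, so we take $\beta_l=0$. We call the background \emph{nondegenerate} if
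\begin{equation}\label{Phi}
\Phi(p)=\sum_{l=1}^M\frac{s_l}{p-i\alpha_l}\not\equiv0,\qquad s_l=\tfrac12\sigma_lk_l^2 .
\end{equation}
A nonzero background has this property whenever the $\alpha_l$ are distinct or the $\sigma_l$ are equal.

Many explicit solutions of \eqref{sw}--\eqref{lw} are known. Xu and Chen \cite{XC} constructed $N$-dark solitons as Gram determinants and checked that their two-soliton solution is elastic. Other work gives mixed bright-dark solitons \cite{HC}, rational solutions \cite{Yuan}, solitons of nonlocal reductions \cite{Pek} and rogue waves created by resonant collisions \cite{RHM,CHC}. For the nonstationary Schr\"odinger operator in \eqref{sw}, Gram potentials with a full Hermitian matrix are studied in \cite{DMKM,BPP}. Dunne and Thies \cite{DT} obtained their Dirac analogues and left open whether these are the most general transparent potentials. The classifications of KP solitons in \cite{CK,LGZZ} start from a determinant formula. We know of no earlier result that derives the determinant formula for \eqref{sw}--\eqref{lw} from the behaviour of a solution at infinity.

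Our main result, Theorem \ref{main}, does so. On a nondegenerate background, a solution that is exponentially close to some superposition of dark solitons for $t\le0$, and to some other superposition for $t\ge0$, is a Gram determinant solution with a constant positive definite matrix $\Gamma$. The nonsingular solutions of \cite{XC} correspond to diagonal $\Gamma$. Elasticity thus becomes a theorem about all such solutions, and the possible outcomes of a collision can be listed (Corollary \ref{cor}).

The plan of the proof follows a known one: the flow forces a potential to be transparent, and exponential decay then determines it. For the Novikov--Veselov equation this shows that exponentially localized solitons vanish \cite{GN,Nov}. Here the potential does not decay along the soliton rays, and most of the work consists of weighted estimates that allow for them.

Section 2 derives the Gram solutions and Section 3 gives their asymptotics. The algebra in these two sections is essentially known \cite{MS,DMKM,BPP}, and we prove what we need. Section 4 proves completeness. Section 5 treats bound states, and Section 6 concludes.

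\section{$N$-dark soliton solutions for the multi-component coupled Maccari system}

A star denotes complex conjugation. A dagger denotes the conjugate transpose of a matrix or the formal adjoint of an operator. Put
\[
E_p=e^{px+ip^2t},\qquad L_0=i\partial_t+\partial_x^2,\qquad L=L_0+v .
\]
Choose $N\ge0$ distinct numbers $p_j=m_j+in_j$ with $m_j>0$, and a positive definite Hermitian $N\times N$ matrix $\Gamma$. Write $c_j=2n_j$, and let $e$ be the column with entries $e_j=E_{p_j}e^{-\Phi(p_j)y}$. The matrix $A_{jk}=1/(p_j+p_k^*)$ is the Gram matrix of the functions $e^{p_jx}$ on $x<0$, so it is positive definite. We may therefore define
\begin{gather}
G_{jk}=\Gamma_{jk}+e_jA_{jk}e_k^*,\quad g=G^{-1}e,\quad \Psi=\Gamma g,\quad v=2(\ln\det G)_{xx}=2(e^\dagger g)_x,\label{G}\\
\chi(p)=1-\sum_j\frac{g_je_j^*}{p+p_j^*},\qquad \psi(p)=\chi(p)E_p.\label{chi}
\end{gather}
From $Gg=e$ and $gg^\dagger=-(G^{-1})_x$ we get
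\begin{equation}\label{norm}
\Psi_j=\chi(p_j)e_j,\qquad \int_\R gg^\dagger\,dx=\Gamma^{-1}.
\end{equation}
Let $r=r(p)$ be the column with entries $e_jE_p^*/(p_j+p^*)$, so that $\psi=E_p-r^\dagger g$. Put $r_l=r(i\alpha_l)$, $\psi_l=\psi(i\alpha_l)$ and
\[
\omega_l=\frac{E_pE_{i\alpha_l}^*}{p-i\alpha_l},\qquad \Omega_l(p)=\omega_l-r^\dagger G^{-1}r_l .
\]

\begin{lemma}\label{alg}
We have $Lg=0$, $L\psi=0$ and
\begin{gather}
\Omega_{l,x}=\psi_l^*\psi,\qquad \Omega_{l,t}=i(\psi_l^*\psi_x-\psi_{l,x}^*\psi),\label{Om}\\
\psi_y+\sum_ls_l\psi_l\Omega_l=\Phi(p)\psi,\qquad (\ln\det G)_{xy}=\sum_ls_l(|\psi_l|^2-1).\label{yflow}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the entries gives $G_x=ee^\dagger$, $L_0G=2ee_x^\dagger$, $r^\dagger_x=E_pe^\dagger$ and $L_0r^\dagger=2E_pe_x^\dagger$. Applying $L_0$ to $Gg=e$ gives $GL_0g+ve=0$, that is, $Lg=0$. Then $L_0(r^\dagger g)=v\psi$, that is, $L\psi=0$. The same formulas give
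\begin{equation}\label{rGr}
(r^\dagger G^{-1}r_l)_x=E_pE_{i\alpha_l}^*-\psi\psi_l^*,
\end{equation}
which is the first part of \eqref{Om}. For $\operatorname{Re}p>0$ we have $\Omega_l=\int_{-\infty}^x\psi_l^*\psi$, so the second part follows from $L\psi=L\psi_l=0$. It extends to all $p$ by analyticity.

Differentiating the entries in $y$ gives
\[
e_y=-\sum s_lE_{i\alpha_l}r_l,\qquad G_y=-\sum s_lr_lr_l^\dagger,\qquad r_y^\dagger=\Phi r^\dagger-\sum s_l\omega_lr_l^\dagger .
\]
Hence $g_y=-\sum s_l\psi_lG^{-1}r_l$. Substituting in $\psi=E_p-r^\dagger g$ and using $\Phi E_p=\sum s_lE_{i\alpha_l}\omega_l$ gives the first part of \eqref{yflow}. The second follows from $(\ln\det G)_y=-\sum s_lr_l^\dagger G^{-1}r_l$ and \eqref{rGr}.
\end{proof}

Thus $\phi^{(l)}=k_l\psi_l$ and $v$ solve \eqref{sw}--\eqref{lw}. The formula for the determinant of a rank one perturbation turns \eqref{chi} into
\begin{equation}\label{chidet}
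\chi(p)=\frac1{\det G}\det\Big(\Gamma_{jk}+\frac{p-p_j}{p+p_k^*}\,e_jA_{jk}e_k^*\Big).
\end{equation}
The parameters can be recovered from $v$. Indeed, $(L+2p\partial_x)\chi=0$, so the coefficients of $\chi=\sum_{n\ge0}\chi_np^{-n}$ satisfy $\chi_0=1$ and $2\partial_x\chi_{n+1}=-L\chi_n$, and $\chi_{n+1}\to0$ as $x\to-\infty$. Hence $v$ determines $\chi$. The poles and residues of $\chi$ give the $p_j$ and $g$, and \eqref{norm} gives $\Gamma$. We have proved the following.

\begin{theorem}\label{gram}
For distinct $p_j$ with $m_j>0$ and positive definite $\Gamma$, the functions
\begin{gather*}
\phi^{(l)}=k_le^{i\theta_l}\frac{h^{(l)}}f,\qquad v=2(\ln f)_{xx},\\
f=\Big|\Gamma_{jk}+\frac{e_je_k^*}{p_j+p_k^*}\Big|_{N\times N},\qquad
h^{(l)}=\Big|\Gamma_{jk}-\frac{p_j-i\alpha_l}{p_k^*+i\alpha_l}\,\frac{e_je_k^*}{p_j+p_k^*}\Big|_{N\times N}
\end{gather*}
form a nonsingular solution of \eqref{sw}--\eqref{lw}. Its long wave determines the $p_j$ and $\Gamma$ up to a common relabelling.
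\end{theorem}

\section{Dynamics of the $N$-dark soliton solutions}

\subsection{One and two dark solitons}

Put $B_j(p)=(p-p_j)/(p+p_j^*)$ and $\Lambda_{jk}=|B_j(p_k)|^2$. For $N=1$, Theorem \ref{gram} gives the dark soliton
\begin{equation}\label{one}
\phi^{(l)}=\frac{k_l}2e^{i\theta_l}\big[B_1(i\alpha_l)+1+(B_1(i\alpha_l)-1)\tanh\Xi\big],\qquad v=2m_1^2\operatorname{sech}^2\Xi .
\end{equation}
Here $\Xi=m_1(x-c_1t-x_1)-y\operatorname{Re}\Phi(p_1)$, and the \emph{position} $x_1$ is given by $2m_1x_1=\ln(2m_1\Gamma)$.

For $N=2$, $\Gamma_{11}=\Gamma_{22}=1$ and $\Gamma_{12}=\gamma$ with $|\gamma|<1$, we find
\[
f=1-|\gamma|^2+\frac{|e_1|^2}{2m_1}+\frac{|e_2|^2}{2m_2}+\Lambda_{12}\frac{|e_1e_2|^2}{4m_1m_2}-2\operatorname{Re}\frac{\gamma^*e_1e_2^*}{p_1+p_2^*}.
\]
The solution of \cite{XC} has $\gamma=0$. As shown below, when $c_1\ne c_2$ the oscillating term disappears at infinity and only changes the shifts.

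\subsection{Asymptotic analysis for $N$ dark solitons}

Let $Y_{jk}=e_j^*(G^{-1})_{jk}e_k$. The functions $\chi$ and $\Omega_l/(E_pE^*_{i\alpha_l})$ are affine in $Y$, with coefficients independent of $x,y,t$. Also $v=2\partial_x\sum_{j,k}Y_{jk}$.

\begin{lemma}\label{sphere}
The matrix $Y$ extends to a smooth function of $\Gamma>0$ and $(e_1,\dots,e_N)\in(\mathbb C\cup\{\infty\})^N$. All its derivatives in $x,y,t$ are bounded. Moreover:

(i) Setting $e_i=0$ in $\chi$ removes the index $i$ and replaces $\Gamma$ by the Schur complement of $\Gamma_{ii}$.

(ii) Setting $e_i=\infty$ removes row and column $i$ of $\Gamma$, replaces each remaining $e_j$ by $B_i(p_j)e_j$, and multiplies $\chi$ by $B_i(p)$.
\end{lemma}

\begin{proof}
Write $e_j=u_j/u_j'$ with $(u_j,u_j')\ne(0,0)$, and put $U=\operatorname{diag}(u_j)$, $U'=\operatorname{diag}(u_j')$. Then
\[
Y=U^\dagger(U'\Gamma U'^\dagger+UAU^\dagger)^{-1}U,
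\]
and the matrix being inverted is positive definite. The derivatives in $x,y,t$ act as smooth vector fields on the compact product of spheres, which gives boundedness. Statements (i) and (ii) follow by eliminating row and column $i$ in both determinants of \eqref{chidet}. For (ii), first divide this row by $e_i$ and this column by $e_i^*$, and then use
\[
A_{jk}-A_{ji}A_{ik}/A_{ii}=B_i(p_j)A_{jk}B_i(p_k)^* .\qedhere
\]
\end{proof}

In particular, for bounded $y,t$ and at an exponential rate,
\begin{equation}\label{ends}
Y\to0,\quad\chi\to1\quad(x\to-\infty),\qquad \chi\to T(p):=\prod_jB_j(p)\quad(x\to+\infty).
\end{equation}

Put $z=(x,t)$ and $|z|=|x|+|t|$. We call a smooth function \emph{negligible} if it and each of its derivatives is $O(e^{-\varepsilon|z|})$ for some $\varepsilon>0$, locally uniformly in $y$. The sign $\approx$ means that the difference is negligible. If all derivatives of a function are bounded, interpolation shows that it is enough to check the decay of the function itself.

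A \emph{cluster} of velocity $c$ is a solution from Theorem \ref{gram} with all $c_j$ equal to $c$. It is a single dark soliton \eqref{one} or a possibly oscillating bound state. Given finitely many clusters of distinct velocities, with functions $\chi^{[c]}$ and $v^{[c]}$, their \emph{superposition} is
\begin{equation}\label{sup}
\phi^{(l)}=k_le^{i\theta_l}\prod_c\chi^{[c]}(i\alpha_l),\qquad v=\sum_cv^{[c]} .
\end{equation}

\begin{definition}
Consider a smooth solution of \eqref{sw}--\eqref{lw} defined for all $(x,t)\in\R^2$ and for $y$ in an open interval. It is \emph{pure} if it differs negligibly from one superposition on $t\le0$, and from a possibly unrelated superposition on $t\ge0$.
\end{definition}

\begin{lemma}\label{asym}
Every solution in Theorem \ref{gram} is pure. For $\pm t\ge0$ put $J=\{j:c_j=c\}$, $J_0=\{j:\pm(c_j-c)>0\}$ and $J_\infty=\{j:\pm(c_j-c)<0\}$. The cluster of velocity $c$ has the parameters $p_j$, $j\in J$, and the matrix
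\begin{equation}\label{schur}
D^{-1}\big(\Gamma_{JJ}-\Gamma_{JJ_0}\Gamma_{J_0J_0}^{-1}\Gamma_{J_0J}\big)(D^\dagger)^{-1},\qquad D=\operatorname{diag}\Big(\prod_{i\in J_\infty}B_i(p_j)\Big)_{j\in J}.
\end{equation}
\end{lemma}

\begin{proof}
Cover the half-plane $\pm t\ge0$ by closed cones, each containing exactly one soliton ray $x=ct$. In that cone $e_j$ for $j\in J_0$ and $1/e_j$ for $j\in J_\infty$ are $O(e^{-\varepsilon|z|})$. By Lemma \ref{sphere}, both $\chi$ and $\prod_{c'}\chi^{[c']}$ differ there from $\chi^{[c]}\prod_{J_\infty}B_i$ by $O(e^{-\varepsilon|z|})$. Setting $p=i\alpha_l$ gives the short waves. Applying $-2\partial_x$ to the coefficient of $1/p$ gives the long wave.
\end{proof}

Suppose now that $c_1<\dots<c_N$, and let $x_j^\pm$ be the position of soliton $j$ as $t\to\pm\infty$. Let $\Gamma_{\le j}$ and $\Gamma_{>j}$ be the principal submatrices with the indicated indices. The scalar Schur complements in \eqref{schur} are ratios of their determinants, so
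\begin{equation}\label{shift}
2m_j(x_j^+-x_j^-)=\sum_{i>j}\ln\Lambda_{ij}-\sum_{i<j}\ln\Lambda_{ij}+I_{j-1}-I_j,
\end{equation}
where $I_j=\ln(\det\Gamma_{\le j}\det\Gamma_{>j}/\det\Gamma)$ and $I_0=I_N=0$. Fischer's inequality for positive definite matrices says that $I_j\ge0$, with equality exactly when the block coupling the two index sets vanishes.

All values $I_1,\dots,I_{N-1}\ge0$ occur. To see this, take $\Gamma_{jj}=1$ and $\Gamma_{jk}=\Gamma_{kj}=\gamma_j\cdots\gamma_{k-1}$ for $j<k$, where $0\le\gamma_i<1$. The principal block with indices $j,\dots,k$ has determinant $\prod_{i=j}^{k-1}(1-\gamma_i^2)$. So $\Gamma>0$ and $I_j=-\ln(1-\gamma_j^2)$. Multiplying $\Gamma$ on both sides by a positive diagonal matrix keeps the $I_j$ and moves the $x_j^-$ to any prescribed values.

\section{Completeness of the $N$-dark soliton solutions}

In this section $(\phi^{(l)},v)$ is an arbitrary pure solution, \eqref{Phi} holds, and $L=L_0+v$. By \eqref{schur}, each superposition arises from a matrix that is block diagonal with respect to the velocities. So for $\pm t\ge0$ our solution differs negligibly from a solution of Theorem \ref{gram} with such a matrix $\Gamma_\pm$. We mark the objects of these two solutions by $\pm$.

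We first construct wave functions of $L$ to infinite order at a pole of $\Phi$. We then continue them to all complex $p$, prove that the result is a polynomial times $E_p$, and read off $\Gamma$.

\subsection{Elasticity and transparency}

Fix a pole $i\alpha$ of $\Phi$.

\begin{lemma}\label{transp}
The two comparison solutions have the same set $\{p_1,\dots,p_N\}$. For each $n\ge0$ there is a smooth function of $x,y,t$ that is annihilated by $L$ and is $\approx\partial_p^n\psi_\pm(i\alpha)$ for $\pm t\ge0$.
\end{lemma}

\begin{proof}
We construct by induction functions $\vartheta_n$ with
\[
L\vartheta_n=0,\qquad \vartheta_n\approx\Res_{p=i\alpha}\frac{\Phi(p)^n\psi_\pm(p)}{p-i\alpha}\quad(\pm t\ge0).
\]
Take $\vartheta_0=\phi^{(l)}/k_l$ for an $l$ with $\alpha_l=\alpha$ and $k_l\ne0$. Given $\vartheta_n$, for each $l$ the form
\[
\phi^{(l)*}\vartheta_n\,dx+i\big(\phi^{(l)*}\vartheta_{n,x}-\phi^{(l)*}_x\vartheta_n\big)dt
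\]
is closed. Let $\Theta_l$ be a primitive that is smooth in $y$, and put $\Theta_l^\pm=k_l\Res_{p=i\alpha}\Phi^n\Omega_{l,\pm}/(p-i\alpha)$.

These residues and their derivatives grow at most polynomially in $z$. By \eqref{Om}, the $(x,t)$-gradient of $\Theta_l-\Theta_l^\pm$ is therefore negligible on $\pm t\ge0$. Integration along rays and large arcs gives $\Theta_l-\Theta_l^\pm\approx C_\pm(y)$ with smooth $C_\pm$. By \eqref{ends}, $\Theta_l^+-\Theta_l^-\to0$ for $t=0$ and $x\to-\infty$. So $C_+=C_-$, and we subtract this function from $\Theta_l$. Now set
\[
\vartheta_{n+1}=\vartheta_{n,y}+\tfrac12\sum_l\sigma_l\phi^{(l)}\Theta_l .
\]
Direct calculation gives $L\vartheta_{n,y}=-v_y\vartheta_n$ and $L(\phi^{(l)}\Theta_l)=2(|\phi^{(l)}|^2)_x\vartheta_n$. Hence $L\vartheta_{n+1}=0$ by \eqref{lw}. The required asymptotics follow from \eqref{yflow}.

The function $\Phi^n/(p-i\alpha)$ has a pole of order exactly $n+1$. So constant linear combinations of the $\vartheta_n$ give the second assertion. Comparing the two asymptotic forms for $t=0$ and $x\to+\infty$, we find that $\partial_p^n[(T_+-T_-)e^{px}]_{p=i\alpha}\to0$ for every $n$. Thus the rational function $T_+-T_-$ vanishes to infinite order at $i\alpha$. It follows that $T_+=T_-$, and the zeros of this function are the $p_j$.
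\end{proof}

\subsection{A comparison operator}

Fix $y$. Let $\Gamma(t)$ be a smooth convex combination of $\Gamma_-$ and $\Gamma_+$ that equals $\Gamma_\pm$ for $\pm t\ge1$. It is block diagonal. Define $g,\Psi,\chi$ by \eqref{G}--\eqref{chi} with this matrix, while $v$ and $L$ still refer to the given pure solution. Put
\[
q(p)=\prod_j(p+p_j^*),\qquad \tilde q(p)=\prod_j(p_j-p),\qquad \Delta=q\tilde q .
\]
Then $Q(p)=q(p)\chi(p)=\sum_kQ_kp^k$ is monic of degree $N$, and its coefficients are bounded with all their derivatives. Let $\Q=\sum_kQ_k\partial_x^k$, so that $\Q E_p=Q(p)E_p$. We write
\[
\langle w,w'\rangle=\int_\R ww'^*dx,\qquad X_j=x-c_jt,\qquad \varpi_j^\pm=\min(e^{\mp m_jX_j},e^{\pm\mu X_j}),\qquad\mu=\tfrac12\min_jm_j .
\]

\begin{lemma}\label{comp}
There is $\varepsilon>0$ for which the following hold.

(i) $\E:=L\Q-\Q L_0=\sum_{k\le N}\E_k\partial_x^k$, with $|\E_k|\le Ce^{-\varepsilon|z|}$.

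(ii) $\Q^\dagger\Q=\Delta(\partial_x)$. For each $t$, both $\{g_j\}$ and $\{\Psi_j\}$ are bases of $\ker\Q^\dagger$, and $\langle g_j,\Psi_k\rangle=\delta_{jk}$.

(iii) $|\partial_x^kg_j|+e^{\varepsilon|z|}|Lg_j|\le C_k\varpi_j^+$ and $|\partial_x^k\Psi_j|+e^{\varepsilon|z|}|L\Psi_j|\le C_k\varpi_j^-$.

(iv) Fix $t$ and $a>0$. If $e^{ax}\sum d_jg_j$ is square integrable near $+\infty$, or $e^{-ax}\sum d_j\Psi_j$ is square integrable near $-\infty$, then $d_j=0$ whenever $m_j<a$.
\end{lemma}

\begin{proof}
(i) The symbol of $\E$ is $(L+2p\partial_x)Q$, which has degree at most $N$. The limits \eqref{ends} do not depend on $\Gamma$, so $Q\approx Q_\pm$ for $\pm t\ge0$. There we also have $v\approx v_\pm$ and $(L_\pm+2p\partial_x)Q_\pm=0$.

(ii) These statements concern one value of $t$, so we may freeze $\Gamma$. By Lemma \ref{alg}, $\Q$ then intertwines $L_0$ with a formally self-adjoint operator. Hence $\Q^\dagger\Q-\Delta(\partial_x)$ commutes with $L_0$. The leading coefficient of a differential operator in $x$ that commutes with $L_0$ is independent of $x$. Here all coefficients tend to zero as $x\to-\infty$, so the operator vanishes. Next,
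\begin{equation}\label{Qe}
\Q e_j=q(p_j)\Psi_j,\qquad \Q(1/e_j^*)=-q'(-p_j^*)g_j,
\end{equation}
and $e_j$ and $1/e_j^*$ are annihilated by both $\Delta(\partial_x)$ and $L_0$. So $g_j,\Psi_j\in\ker\Q^\dagger$, and \eqref{norm} gives the rest.

(iii) By \eqref{Qe} and (i), the bounds hold for $g_j$ where $X_j\ge0$ and for $\Psi_j$ where $X_j\le0$. The relations $\Psi=\Gamma g$ and $L\Psi=\Gamma Lg+i\Gamma_tg$ couple only indices of equal velocity, and $\Gamma_t=0$ for $|t|\ge1$. They give the remaining bounds once $\varepsilon\le\mu$.

(iv) By \eqref{ends} and \eqref{Qe}, $g_je_j^*$ has a nonzero limit as $x\to+\infty$. Let $m$ be the least $m_j$ with $d_j\ne0$. Then $e^{mx}\sum d_jg_j$ is asymptotic to a nonzero trigonometric sum, which rules out $m<a$. The case of $\Psi_j$ is the same.
\end{proof}

For real $a$ with $|a|\ne m_j$, let $R_a$ be the inverse of $\Delta(\partial_x)$ on $e^{-ax}L^2(\R)$. After conjugation by $e^{ax}$ it is the Fourier multiplier $1/\Delta(i\xi-a)$, so it gains $2N$ derivatives. For $a>0$ and $e^{ax}w\in L^2(\R)$ we have
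\begin{equation}\label{inv}
w=\Q R_a\Q^\dagger w+\sum_{m_j>a}\langle w,\Psi_j\rangle g_j .
\end{equation}
Indeed, $w-\Q R_a\Q^\dagger w$ lies in $\ker\Q^\dagger$, part (iv) restricts the indices, and pairing with $\Psi_j$ gives the coefficients. Lemma \ref{comp} is symmetric under reflecting $x$ and exchanging $g$ with $\Psi$. We therefore give the arguments below for $a>0$ only.

\subsection{Weighted estimates}

For $\kappa=(a,b)\in\R^2$, let $H_\kappa$ be the space with norm $\|w\|_\kappa=\|e^{ax+bt}w\|_{L^2(\R^2)}$. By H\"older's inequality, $\{\kappa:w\in H_\kappa\}$ is convex. For a nonempty open convex set $K$, let $H_K=\bigcap_{\kappa\in K}H_\kappa$, a Fr\'echet space. Differential operators act in the sense of distributions. We shall use
\begin{equation}\label{two}
L_0\Q^\dagger w=\Q^\dagger Lw-\E^\dagger w,\qquad i\frac d{dt}\langle w,\Psi_j\rangle=\langle Lw,\Psi_j\rangle-\langle w,L\Psi_j\rangle .
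\end{equation}
The second identity holds when $w,Lw\in H_\kappa$ and $0<a<m_j$, by Lemma \ref{comp}(iii) and a cutoff in $x$.

The next lemma says that decay improves along rays leading away from $\kappa=0$. Its first step is the classical Fourier division argument used for theorems of Rellich type.

\begin{lemma}\label{out}
Let $K'\subset K$ be open convex sets, $w\in H_{K'}$ and $Lw\in H_K$. Then $w\in H_{s\kappa}$ whenever $\kappa\in K'$, $s\ge1$ and $s\kappa\in K$.
\end{lemma}

\begin{proof}
The points $s\kappa$ in question form an open set. By convexity it suffices to treat a dense set of rays. So let $\kappa\cdot z=aX$, where $X=x-ct$, $a>0$ and $c\ne c_j$ for all $j$.

Let $K(w)$ be the interior of $\{\kappa:w\in H_\kappa\}$, and suppose that the ray leaves $K(w)$ at a point $\kappa_*\in K$ beyond $\kappa$. Choose $\kappa_0\in K(w)\cap K$ and $\kappa_1\in K$ on the ray, less than $\varepsilon/2$ apart, with first coordinates $a_0<a_*<a_1$. We arrange that $[a_0,a_1]$ contains no $m_j$ except possibly $a_*$. We shall prove that $w\in H_{\kappa_1}$. By convexity this gives $\kappa_*\in K(w)$, a contradiction.

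\emph{The continuous part.} Let $Z=\Q^\dagger w$ and $W=L_0Z$. Take a thin convex open neighbourhood $O\subset K\cap\{a>0\}$ of the segment $[\kappa_0,\kappa_1]$. By \eqref{two}, $e^{\kappa\cdot z}W\in L^2_tH_x^{-N}$ for $\kappa\in O$. So $\hat W(\zeta,\omega)=\iint We^{-i\zeta x-i\omega t}dx\,dt$ is holomorphic in the tube $(\operatorname{Im}\zeta,\operatorname{Im}\omega)\in O$. Over a neighbourhood of $\kappa_0$ it equals $-(\omega+\zeta^2)\hat Z$.

The curve $\omega=-\zeta^2$ has exactly one point over each $(a,b)\in O$, namely $\zeta=-b/(2a)+ia$. Its part in the tube is therefore connected, and $\hat W$ vanishes on all of it. Thus $\hat W/(\omega+\zeta^2)$ is holomorphic in the tube. Locally uniformly in $O$, we have $|\omega+\zeta^2|\ge1$ outside a compact set. The Paley--Wiener theorem for tubes, applied to $\zeta^{-N}\hat W/(\omega+\zeta^2)$, now gives $e^{\kappa_1\cdot z}Z\in L_t^2H_x^{-N}$. Consequently
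\[
w_1:=\Q R_{a_1}Z\in H_{\kappa_1},\qquad Lw_1=\Q R_{a_1}W+\E R_{a_1}Z\in H_{\kappa_1}.
\]
Since $\Q^\dagger(w-w_1)=0$, we have $w-w_1=\sum_jd_j(t)g_j$ with $d_j\in L^2_{\rm loc}$.

\emph{Indices with $m_j<a_0$.} Both $e^{a_0X}w$ and $e^{a_0X}w_1$ are square integrable on $X\ge0$. So $d_j=0$ by Lemma \ref{comp}(iv).

\emph{Indices with $m_j>a_1$.} Here $d_j=\langle w,\Psi_j\rangle$. Put $\lambda_i=a_i(c_j-c)$. Lemma \ref{comp}(iii) and \eqref{two} give $e^{\lambda_0t}d_j\in L^2$, and $e^{\lambda_it}d_j'\in L^2$ for $i=0,1$. Thus $d_j$ is the primitive of $d_j'$ that vanishes as $\lambda_0t\to+\infty$. Since $\lambda_1$ has the sign of $\lambda_0$, Young's inequality gives $e^{\lambda_1t}d_j\in L^2$. Hence $d_jg_j$ and $L(d_jg_j)$ lie in $H_{\kappa_1}$.

\emph{Indices with $m_j=a_*$.} Let $w_2$ be the sum of $d_jg_j$ over these indices. By the above, $w_2$ is square integrable on $X\ge0$, and
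\[
Lw_2=\sum_{m_j=a_*}(id_j'g_j+d_jLg_j)\in H_{\kappa_1}.
\]
Linear independence of the $g_j$ gives $d_j'\in L^2_{\rm loc}$. Since $a_1-a_*<\varepsilon$, each $e^{a_1x}Lg_j$ is square integrable in $x$. Lemma \ref{comp}(iv) then gives $d_j'=0$.

These indices have distinct velocities, because the $p_j$ are distinct. The strip $|X_j|\le\ell$ has an infinite end in $X\ge0$, and along it the other $g_k$ in $w_2$ decay exponentially. For large $\ell$, the integral $\int_{|X_j|\le\ell}|g_j|^2dx$ has a positive lower bound, by \eqref{norm} and Lemma \ref{comp}(iii). Square integrability of $w_2$ thus forces $d_j=0$. So $w\in H_{\kappa_1}$.
\end{proof}

Call $\kappa$ \emph{generic} if $|a|\notin\{0,m_1,\dots,m_N\}$ and $b+ac_j\ne0$ for all $j$. Let $\rho=\operatorname{sech}(\eta x)\operatorname{sech}(\eta t)$, with $0<\eta\le\varepsilon/2$.

\begin{lemma}\label{est}
For generic $\kappa$ there are a constant $C_\kappa$ and a compact operator $\mathcal T_\kappa$ from $L^2(\R^2)$ to a Hilbert space such that
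\begin{equation}\label{apriori}
\|\rho w\|_\kappa\le C_\kappa\|\rho^{-1}Lw\|_\kappa+\|\mathcal T_\kappa(\rho e^{\kappa\cdot z}w)\|\qquad(w\in H_\kappa).
\end{equation}
If $|\kappa|\to\infty$ while $|a|$ stays at least a fixed positive distance from $\{0,m_1,\dots,m_N\}$, then $C_\kappa\to0$ and $\|\mathcal T_\kappa\|\to0$.
\end{lemma}

\begin{proof}
For a Fourier multiplier $\mathfrak m(\xi,\tau)$, let $[\mathfrak m]$ be the supremum of $\iint|\mathfrak m|$ over unit squares. Since $\hat\rho$ decays rapidly, the Cauchy--Schwarz inequality gives $\iint|\mathfrak m||\hat\rho*\hat u|^2\le C[\mathfrak m]\|u\|_{L^2}^2$. Hence
\[
\|\rho\,\mathfrak m(D)\rho\|_{L^2\to L^2}\le C[\mathfrak m].
\]
Suppose that $\mathfrak m$ is locally integrable and tends to zero at infinity. It is then a limit in $[\cdot]$ of bounded multipliers with compact support, for which the operator is Hilbert--Schmidt. So $\rho\,\mathfrak m(D)\rho$ is compact.

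After conjugation by $e^{\kappa\cdot z}$, the symbol of $-L_0$ is $S=(\tau+\xi^2-a^2)+i(b+2a\xi)$, and $1/S$ tends to zero at infinity. On any unit square, integrating first in $\tau$ gives
\[
\iint|S|^{-3/2}\le\iint|\operatorname{Re}S|^{-3/4}|\operatorname{Im}S|^{-3/4}\le C|a|^{-3/4},\qquad \iint|S|^{-1/2}\le C|a|^{-1/2}.
\]
If $a$ is bounded and $|b|\to\infty$, the last integral tends to zero uniformly over squares. Indeed, on each square either $|b+2a\xi|$ or $|\xi|$ is large, and in the second case integration in $\xi$ gives $\iint|\operatorname{Re}S|^{-1/2}=O(|\xi|^{-1/2})$. By Cauchy--Schwarz, $[1/S]$ is finite and tends to zero in the stated limit.

Assume that $\|\rho^{-1}Lw\|_\kappa<\infty$, and use \eqref{inv}. By \eqref{two}, the function $\rho e^{\kappa\cdot z}\Q R_a\Q^\dagger w$ is a sum over $0\le k,k'\le N$ of the terms
\[
\pm Q_k\,\rho\,\mathfrak m_{kk'}(D)\rho\,\big(Q_{k'}^*\,\rho^{-1}e^{\kappa\cdot z}Lw-\rho^{-2}\E_{k'}^*\,\rho e^{\kappa\cdot z}w\big),\qquad \mathfrak m_{kk'}=\frac{(i\xi-a)^{k+k'}}{\Delta(i\xi-a)\,S}.
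\]
Here $\rho^{-2}\E_{k'}$ is bounded. Also $|\mathfrak m_{kk'}|\le C/|S|$, uniformly while $|a|$ stays away from the $m_j$. These terms therefore satisfy a bound of the form \eqref{apriori}.

For $m_j>a$, put $\lambda=b+ac_j$ and $d=e^{\lambda t}\langle w,\Psi_j\rangle\in L^2(\R)$. Then $\|\langle w,\Psi_j\rangle g_j\|_\kappa\le C\|d\|_{L^2}$, and \eqref{two} reads
\[
i(\partial_t-\lambda)d=\langle e^{\kappa\cdot z}Lw,e^{-aX_j}\Psi_j\rangle-\langle\rho e^{\kappa\cdot z}w,\rho^{-1}e^{-aX_j}L\Psi_j\rangle .
\]
The second entries of these pairings have $L^2_x$ norms $O(1)$ and $O(e^{-\varepsilon|t|/2})$ respectively. The inverse of $\partial_t-\lambda$ has norm $1/|\lambda|$, and its composition with the second pairing is Hilbert--Schmidt. Finally, $|\lambda|\to\infty$ in the stated limit, because $a<m_j$.
\end{proof}

We record two elementary bounds. If $V$ is a finite set whose convex hull contains $\kappa'+[-\eta,\eta]^2$, then
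\begin{equation}\label{hull}
\|w\|_{\kappa'}\le\sum_{\kappa\in V}\|\rho w\|_\kappa,\qquad \|\rho^{-1}w\|_\kappa\le\sum_{\pm,\pm}\|w\|_{\kappa+(\pm\eta,\pm\eta)}.
\end{equation}

\begin{lemma}\label{closed}
For every nonempty open convex $K$, the operator $L$ is injective on $H_K$. The space $\mathcal R_K=H_K\cap LH_K$ is closed in $H_K$, and $L^{-1}:\mathcal R_K\to H_K$ is continuous.
\end{lemma}

\begin{proof}
Let $w\in H_K$ and $Lw=0$. Lemma \ref{out} gives $w\in H_{s\kappa}$ for all $\kappa\in K$ and $s\ge1$. For generic $\kappa$ and large $s$, Lemma \ref{est} gives $w=0$.

Given $\kappa'\in K$, choose $\eta$ and a finite set $V$ of generic points such that $V+[-\eta,\eta]^2\subset K$ and the hull of $V$ contains $\kappa'+[-2\eta,2\eta]^2$. We claim that
\[
\sum_{\kappa\in V}\|\rho w\|_\kappa\le C\sum_{\kappa\in V}\|\rho^{-1}Lw\|_\kappa\qquad(w\in H_K).
\]
Otherwise there is a sequence for which the left side is $1$ and the sum on the right tends to $0$. A subsequence converges weakly to a solution of $Lw=0$. By \eqref{hull} this limit lies in $H_\kappa$ for all $\kappa$ near $\kappa'$, so it is zero. The compact terms in \eqref{apriori} then tend to zero, a contradiction. The claim and \eqref{hull} give continuity of $L^{-1}$, and closedness follows from the completeness of $H_K$.
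\end{proof}

\subsection{Continuation in the spectral parameter}

\begin{lemma}\label{poly}
There is a monic polynomial $P(p)$ of degree $N$, with coefficients smooth in $x,y,t$, such that $L(PE_p)=0$ and $P\approx Q_\pm$ for $\pm t\ge0$.
\end{lemma}

\begin{proof}
Keep $y$ fixed. For $p=m+in$ put $\kappa(p)=(-m,2mn)$, so that $|E_p|=e^{-\kappa(p)\cdot z}$. We use the maximum norm in the $\kappa$-plane. Let $\delta=\varepsilon/2$, $K_p=\{\kappa:|\kappa-\kappa(p)|<\delta\}$ and
\[
F_p=-L(QE_p)=-\E E_p .
\]
This is holomorphic in $p$ with values in $H_\kappa$ wherever $|\kappa-\kappa(p)|<\varepsilon$, and
\begin{equation}\label{Fp}
\|F_p\|_\kappa\le C(1+|p|)^N\qquad(\kappa\in K_p).
\end{equation}
Call $p'$ \emph{good} if $F_p\in\mathcal R_{K_{p'}}$ for all $p$ near $p'$. Since this space is closed, the Hahn--Banach theorem and the identity theorem then give $F_p\in\mathcal R_{K_{p'}}$ on the whole component of $\{p:|\kappa(p)-\kappa(p')|<\delta\}$ containing $p'$.

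\emph{Every point is good.} By Lemma \ref{transp}, for each $k\ge0$ there is a negligible $w_k$ such that $\partial_p^k(QE_p)|_{p=i\alpha}+w_k$ is a constant linear combination of $\vartheta_0,\dots,\vartheta_k$. Thus $Lw_k=\partial_p^kF_p|_{p=i\alpha}$. Since $w_k\in H_\kappa$ for $\kappa$ near $0$, Lemma \ref{out} gives $w_k\in H_{K_{i\alpha}}$. All Taylor coefficients of $F_p$ at $i\alpha$ therefore lie in $\mathcal R_{K_{i\alpha}}$, and $i\alpha$ is good. The function $\kappa(p)$ vanishes on the imaginary axis, so every point of that axis is good.

Now let $p'$ be good. Move horizontally away from the imaginary axis to a point $p''$ with $|\kappa(p'')-\kappa(p')|<\delta$. For $p$ near $p''$ we have $F_p=Lw$ with $w\in H_{K_{p'}}$. The square $\{|\kappa-\kappa(p)|<\varepsilon\}$ contains both $K_{p'}$ and $K_{p''}$. Every point of $K_{p''}$ has the form $s\kappa$ with $s\ge1$ and $\kappa\in K_{p'}$: take $s=\operatorname{Re}p''/\operatorname{Re}p'$, or $s$ large if $\operatorname{Re}p'=0$. Lemma \ref{out} shows that $p''$ is good. Finitely many such steps reach any point of $\mathbb C$.

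\emph{Growth.} Let $w(p)\in H_{K_p}$ be the solution of $Lw(p)=F_p$. For $p$ near $p'$ it agrees with the solution in $H_{K_{p'}}$, by injectivity on $H_{K_p\cap K_{p'}}$. That solution is holomorphic in $p$ by Lemma \ref{closed}. Hence $u(p)=w(p)/E_p$ is an entire function with values in $L^2(\R^2)$. We claim that
\begin{equation}\label{growth}
\|u(p)\|_{L^2}=\|w(p)\|_{\kappa(p)}\le C(1+|p|)^N .
\end{equation}
For large $|\kappa(p)|$ take $\eta=\delta/4$. Let $V$ be the set of vertices of a rectangle around $\kappa(p)$ whose sides lie at distances between $\eta$ and $2\eta$ from it. We can choose the vertices generic, with $|a|$ bounded away from $\{0,m_1,\dots,m_N\}$ uniformly in $p$. Then $\|\mathcal T_\kappa\|\le\frac12$ and $C_\kappa\le1$ on $V$, and \eqref{apriori}--\eqref{Fp} give \eqref{growth}.

The remaining values of $\kappa(p)$ are covered by finitely many squares $|\kappa-\kappa^\circ|<\delta/4$. If $\kappa(p)$ lies in one of them, then $K_p$ contains the fixed square $K^\circ=\{|\kappa-\kappa^\circ|<\delta/2\}$. Lemma \ref{closed} for $K^\circ$ and \eqref{Fp} bound the norms of $w(p)$ at the vertices of the smaller square. This gives \eqref{growth} again.

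\emph{Conclusion.} By Liouville's theorem, $u$ is a polynomial of degree at most $N$. The polynomial $P=Q+u$ satisfies $(L+2p\partial_x)P=0$. The coefficient of $p^{N+1}$ in this equation shows that the coefficient of $p^N$ in $u$ is independent of $x$. Being square integrable, it is zero.

By injectivity, $\partial_p^k(uE_p)|_{p=i\alpha}=w_k$. So the derivatives of $PE_p$ at $i\alpha$ are the linear combinations of the $\vartheta_k$ used above, whose coefficients do not depend on $y$. The first $N+1$ of them determine $P$. Hence $P$ is smooth in all three variables and $P\approx Q_\pm$.
\end{proof}

\subsection{Recovery of the Gram determinant}

We no longer need the comparison operator, and we reuse its letters. Put $\chi=P/q$ and $\psi=\chi E_p$. Define $g$ by the partial fraction expansion \eqref{chi}, and put $\Psi_j=\chi(p_j)e_j$. Let $\PP$ be the differential operator with symbol $P$. Then $L\PP=\PP L_0$, and $\chi$ has the limits \eqref{ends}.

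The proof of Lemma \ref{comp}(ii) gives $\PP^\dagger\PP=\Delta(\partial_x)$, and \eqref{Qe} holds for $\PP$. So $g_j$ and $\Psi_j$ are annihilated by both $\PP^\dagger$ and $L$. We have $\Psi_j/e_j\to1$ as $x\to-\infty$, and $g_je_j^*$ has a nonzero limit as $x\to+\infty$. Each family is therefore a basis of $\ker\PP^\dagger$, and all these functions decay exponentially at both ends.

Write $\Psi=\Gamma g$ with a smooth invertible matrix $\Gamma(y,t)$. Applying $L$ gives $\Gamma_t=0$. Evaluating \eqref{chi} at the points $p_j$ gives $Gg=e$, with $G$ as in \eqref{G}.

\emph{The matrix $\Gamma$ is positive definite.} Let $\tilde q_j(p)=\tilde q(p)/(p_j-p)$. By \eqref{chi},
\[
\PP^\dagger=\tilde q(\partial_x)-\sum_j\tilde q_j(\partial_x)\circ e_jg_j^* .
\]
For $\operatorname{Re}p>0$, the identity $\PP^\dagger\psi=\tilde q(p)E_p$ therefore says that $\tilde q(\partial_x)$ annihilates
\[
\psi(p)+\sum_je_j\int_{-\infty}^xg_j^*\psi(p)\,dx'-E_p .
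\]
So this function is a linear combination of the $e_j$, and it is $O(e^{x\operatorname{Re}p})$ as $x\to-\infty$. It thus vanishes for $\operatorname{Re}p>\max m_j$, and by analyticity for all $\operatorname{Re}p>0$. Taking $p=p_1,\dots,p_N$ gives
\[
\Big(\int_\R\Psi g^\dagger dx'-\mathbb I\Big)e=\Big(\int_x^\infty\Psi g^\dagger dx'\Big)e-\Psi .
\]
The right side tends to zero as $x\to+\infty$, because $|g_j(x')e_j(x)|\le C$ for $x'\ge x$. No nonzero combination of the $e_j$ does so. Hence $\Gamma\int_\R gg^\dagger dx=\mathbb I$, and $\Gamma$ is Hermitian and positive definite.

\emph{The solution has the Gram form.} The constant term of $(L+2p\partial_x)\chi=0$ at $p=\infty$ gives $v=2(e^\dagger g)_x=2(\ln\det G)_{xx}$. The function $\phi^{(l)}-k_l\psi(i\alpha_l)$ is negligible and annihilated by $L$, so it vanishes by Lemma \ref{closed}. Thus the formulas of Theorem \ref{gram} hold with $\Gamma=\Gamma(y)$.

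\emph{The matrix $\Gamma$ is constant.} Compare our solution with the solution of Theorem \ref{gram} for the constant matrix $\Gamma(y_0)$. At $y=y_0$ they have the same short waves, and hence the same $v_y$ by \eqref{lw}. This means that
\[
0=\partial_x^2\operatorname{tr}(\Gamma_yG^{-1})=-\partial_x(g^\dagger\Gamma_yg).
\]
Since $g$ decays, $\Psi^\dagger\Sigma\Psi=0$ for all $x,t$, where $\Sigma=\Gamma^{-1}\Gamma_y\Gamma^{-1}$.

Suppose that $\Sigma\ne0$, and let $m$ be the least value of $m_j+m_k$ with $\Sigma_{jk}\ne0$. Then $e^{-mx}\sum_{m_j+m_k=m}\Sigma_{jk}e_j^*e_k$ is a trigonometric sum in $x$ that tends to zero as $x\to-\infty$. So it vanishes for all $x,t$. But the exponents $\big(p_k+p_j^*,\,i(p_k^2-p_j^{*2})\big)$ of $e_j^*e_k$ determine the pair $(j,k)$, so these functions are linearly independent. This contradiction gives $\Gamma_y=0$.

Together with Theorem \ref{gram} and Lemma \ref{asym}, this proves the main result.

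\begin{theorem}\label{main}
Let $M\ge1$ and the signs $\sigma_l$ be arbitrary, and let the background satisfy \eqref{Phi}. A smooth solution of \eqref{sw}--\eqref{lw} is pure if and only if it is given by Theorem \ref{gram} for some $N\ge0$, distinct $p_1,\dots,p_N$ with positive real parts, and a constant positive definite Hermitian matrix $\Gamma$. These data are unique up to relabelling. In particular, the incoming and outgoing clusters of a pure solution have the same parameters $p_j$, and their matrices are given by \eqref{schur}.
\end{theorem}

The discussion of \eqref{shift} now describes every pure collision of separate solitons.

\begin{corollary}\label{cor}
Assume \eqref{Phi}. Let dark solitons with parameters $p_1,\dots,p_N$, velocities $c_1<\dots<c_N$ and positions $x_j^-$ be given. Every pure solution with these incoming solitons has outgoing solitons with the same parameters, and hence the same amplitudes, darkness, velocities and directions.

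Positions $x_j^+$ occur for some such solution if and only if the numbers $I_j$ defined by $I_0=0$ and \eqref{shift} satisfy
\[
I_1\ge0,\quad\dots,\quad I_{N-1}\ge0,\qquad I_N=0 .
\]
Exactly one pure solution has all $I_j=0$, namely the $N$-dark soliton solution of \cite{XC}.
\end{corollary}

Neither hypothesis of Theorem \ref{main} can be dropped.

(a) Exponential convergence cannot be replaced by mere convergence. The lumps of \cite{Yuan} tend to the plane wave algebraically as $|z|\to\infty$, whereas the only pure solution with $N=0$ is the plane wave itself.

(b) Condition \eqref{Phi} is needed. Take $M=2$, $\sigma_1=-\sigma_2$, $k_1=k_2=1$ and $\alpha_1=\alpha_2=0$, so that $\Phi\equiv0$. Let $F(x,t)\not\equiv0$ be real, smooth, compactly supported and odd in $x$, with $|F_x|<1$. Put
\[
R=\sqrt{1+F_x},\qquad S=-\int_{-\infty}^x\frac{F_t}{2R^2}\,dx',\qquad v=S_t+S_x^2-\frac{R_{xx}}R .
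\]
Since $(R^2)_t+2(R^2S_x)_x=0$, the functions $\phi^{(1)}=\phi^{(2)}=Re^{iS}$ and $v$ solve \eqref{sw}--\eqref{lw}. The integrand in $S$ is odd in $x$. So this nontrivial solution equals the plane wave outside a compact set of the $(x,t)$-plane.

\section{Soliton bound states}

Call a solution a \emph{rigid bound state} of velocity $(V_x,V_y)$ if $v$ and all $|\phi^{(l)}|$ depend only on $x-V_xt$ and $y-V_yt$. Put
\[
\nu_j=ip_j^2+V_xp_j-V_y\Phi(p_j).
\]
Translating $(x,y,t)$ by $s(V_x,V_y,1)$ multiplies $e_j$ by $e^{\nu_js}$. This has the same effect on $\chi$ as replacing $\Gamma_{jk}$ by $\Gamma_{jk}e^{-(\nu_j+\nu_k^*)s}$. The existence and uniqueness of $\Gamma$ in Theorem \ref{main} therefore give a complete list.

\begin{corollary}
Assume \eqref{Phi}. The pure rigid bound states of velocity $(V_x,V_y)$ are exactly the solutions of Theorem \ref{gram} with $(\nu_j+\nu_k^*)\Gamma_{jk}=0$ for all $j,k$.
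\end{corollary}

For diagonal $\Gamma$ the condition reads
\[
2n_j+V_y\sum_l\frac{s_l}{m_j^2+(n_j-\alpha_l)^2}=V_x .
\]
For each $m_j>0$ the left side takes every real value as $n_j$ varies. So rigid bound states of every order and every velocity exist for all signs $\sigma_l$. The moving bound states of \cite{XC}, which contain only two solitons, are required to have equal velocities along each axis, and this makes the solitons parallel. The states above may be oblique. For $V_y\ne0$ they correspond to dark solitons of the one-dimensional Yajima--Oikawa system \cite{CCFM}, with $y-V_yt$ in the role of time.

\section{Conclusions}

On every nondegenerate background, we have characterized the multi-dark soliton solutions of the multi-component Maccari system by their behaviour at infinity. For given $p_1,\dots,p_N$ they form the cone of positive definite matrices, of real dimension $N^2$. The solutions of \cite{XC} form its diagonal part, of dimension $N$. A collision with only exponentially small remainders cannot create or destroy a dark soliton or change its parameter. It can increase the shifts beyond the pairwise values, exactly as far as Corollary \ref{cor} allows.

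The theorem does not cover convergence that is slower than exponential, or asymptotic states that contain lump chains. We leave these cases open.

\end{document}
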